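\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniqueness and Non-Uniqueness of Black Holes\\ in Einstein-Aether Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For generic couplings, the static spherically symmetric black holes of Einstein-aether theory have been known only numerically. The computations suggest that regularity at the spin-0 horizon singles out one black hole for each mass, and that this black hole contains a universal horizon. We prove for all admissible couplings that exactly one black hole of given positive mass has a monotone area radius, and that it does contain a universal horizon. For $c_{14}\le3/2$ there is no other black hole as long as one combination of the couplings does not exceed an explicit threshold. On an interval that begins at this threshold, uniqueness fails: there are infinitely many further black holes of each positive mass, hidden behind a wormhole throat. Solutions of negative mass with a regular spin-0 horizon exist precisely beyond a second explicit threshold.
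\end{abstract}

\section{Introduction}

Einstein-aether theory, introduced by Jacobson and Mattingly \cite{JM}, couples a metric $g$ of signature $(-+++)$ to a timelike unit vector field $u$, the aether. In terms of the acceleration $\dot u$, shear $S$ and twist $\omega$ of $u$, its vacuum action is \cite{J14}
\begin{equation}\label{action}
\int\Big(R+c_{14}|\dot u|^2-c_{13}|S|^2-\tfrac13(c_{13}+3c_2)(\operatorname{div}u)^2-(c_1-c_3)|\omega|^2\Big)\,d\mathrm{vol}_g ,
\end{equation}
where $c_{13}=c_1+c_3$, etc. We call the couplings \emph{admissible} if
$$
0<c_{14}<2,\qquad c_{13}<1,\qquad c_{123}>0 .
$$
This is the range in which the Newtonian and cosmological gravitational constants are positive and the spin-2 and spin-0 waves have finite positive speeds (cf.\ \cite{BBM}). These speeds are given by
$$
s_2^2=\frac1{1-c_{13}},\quad s_0^2=\frac a{b+3}\,s_2^2,
\qquad\text{with}\quad a=\frac2{c_{14}}-1>0,\quad b=\frac{2(1-c_{13})}{c_{123}}>0 .
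$$

We consider time-independent, spherically symmetric fields. They can be written as
\begin{equation}\label{ansatz}
g=-(e^0)^2+(e^1)^2+r^2d\Omega^2,\quad e^0=-u^\flat=U\,dt+\tilde U\,dx,\quad e^1=s_2V\,dt+\tilde V\,dx,
\end{equation}
with coefficients that depend only on a radial coordinate $x$, normalized by $e^0\wedge e^1=dt\wedge dx$. The functions $r>0$ and $(U,V)\ne(0,0)$ determine $(g,u)$ up to a change $t\mapsto t+T(x)$. We identify solutions that differ by such a change, by a shift of $x$, or by the time reversal $V\mapsto-V$. A surface $x=\mathrm{const}$ is characteristic for spin-0 waves where
$$
D=r^2\big(aU^2-(b+3)V^2\big)
$$
vanishes. The field equations degenerate there, and most solutions become singular. By a \emph{black hole} we mean a solution $(U,V,r)\in C^2([x_0,\infty))$ that has a regular spin-0 horizon,
$$
D(x_0)=0,\qquad D>0\quad\text{on }(x_0,\infty),
$$
and is asymptotically flat,
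\begin{equation}\label{flat}
U\to1,\quad r'\to1,\quad V,\ rU',\ rV'\to0\qquad\text{as }x\to\infty .
\end{equation}
Its mass is $M=\lim r^2U'$. A \emph{throat} is a zero of $r'$ in $(x_0,\infty)$. A \emph{universal horizon} is a simple zero of $U$ in the continuation of the solution to $x<x_0$. It is a surface orthogonal to the aether, and it traps signals of every speed.

Eling and Jacobson \cite{EJ} found such black holes numerically in 2006 and argued that they form a one-parameter family, labelled by the mass. They left open whether the mass can be negative. Barausse, Jacobson and Sotiriou \cite{BJS} and Blas and Sibiryakov \cite{BS} discovered the universal horizon in the examples they computed. The former authors also searched for other branches of solutions and considered their existence unlikely. With
$$
\delta=b+1-a=2\Big(\frac{1+c_2}{c_{123}}-\frac1{c_{14}}\Big),\qquad
\delta_\pm=2\big(\sqrt{a+1}\pm\sqrt a\big)^2 ,
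$$
our result reads as follows.

\begin{theo}
Let the couplings be admissible.\\
(i) For every $M>0$ there is exactly one black hole of mass $M$ without a throat. It extends analytically to a universal horizon.\\
(ii) If $\delta\le\delta_-$ and $c_{14}\le3/2$, there are no other black holes.\\
(iii) If $\delta_-<\delta\le3$, there is for every $M>0$ an infinite sequence of further black holes of mass $M$. Each has exactly one throat and extends analytically to a universal horizon. The number of zeros of $V$ tends to infinity along the sequence.\\
(iv) No black hole has $M=0$. Black holes with $M<0$ exist if and only if $\delta>\delta_+$.
\end{theo}

Since $0<\delta_-<2$, the interval in (iii) is never empty, and the threshold in (ii) is sharp. Three consequences deserve mention.

(A) Uniqueness holds whenever $s_0\ge s_2$, for then $\delta\le-2$ and $c_{14}<1/2$. This includes the case $c_{13}=0$, $s_0\ge1$ that observations favour \cite{KKS}.

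(B) Uniqueness fails for couplings arbitrarily close to zero. In the family $c_3=c_4=0$, $s_0=1$ that was studied in detail in \cite{EJ}, one has $\delta=c_1/(1-c_1)$ and $\delta_-<2/(4a+1)<c_1$. Thus (iii) applies for all $0<c_1\le3/4$. A computation that uses $r$ as its coordinate cannot connect the horizons of the new solutions to infinity.

(C) Twist-free solutions of \eqref{action} also solve the infrared limit of Ho\v rava gravity \cite{J10}. All existence statements therefore hold in that theory as well.

Explicit black holes are known on the boundaries $c_{14}=0$ and $c_{123}=0$ of the admissible range \cite{BBM}. For recent computations inside it see \cite{Z,KKS}. Throats were found in \cite{EJ0} for the solutions with $V\equiv0$, which have no regular horizon. Our use of shooting, winding numbers and singular initial value problems follows the existence theory for Einstein-Yang-Mills black holes \cite{SWY,BFM}.

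Section 2 reduces the field equations and provides the monotonicity formula \eqref{mono} on which the proof rests. Section 3 proves (i) and (ii), Section 4 proves (iii), and Section 5 proves (iv). An appendix contains two computations.

\section{The radial field equations}

Put
$$
n=b+1=a+\delta,\quad B=b+3,\quad \alpha=\sqrt{a(a+1)},\quad\beta=\sqrt{bB},\quad\kappa_*=2a+1+2\alpha .
$$
Then $1/\kappa_*=2a+1-2\alpha$, $\delta_\pm=2\kappa_*^{\pm1}$ and $\beta^2=n(n+1)-2$, so that
\begin{equation}\label{thr}
\beta^2-(\alpha-\delta)^2=2(\delta/\delta_--1),\qquad \beta^2-(\alpha+\delta)^2=2(\delta/\delta_+-1).
\end{equation}
We use the variables
$$
\phi=rU,\quad\chi=rV,\quad h=r'/r,\quad k=r''/r,\quad F=rU',\quad K=V'+2hV ,
$$
$$
P=\phi'+ah\phi=F+(a+1)h\phi,\qquad Q=\chi'+nh\chi=rK+bh\chi ,
$$
and call $Z=(\phi,\chi,P,Q,h)$ the state. Note that $D=a\phi^2-B\chi^2$.

For the fields \eqref{ansatz} one has $\omega=0$ and
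$$
|\dot u|^2=U'^2,\qquad(\operatorname{div}u)^2=s_2^2K^2,\qquad|S|^2=\tfrac23s_2^2(V'-hV)^2 .
$$
With $f=U^2-s_2^2V^2$, the density $r^2R$ equals $2(1+fr'^2+rr'f')$ up to a derivative. If we admit $e^0\wedge e^1=\ell(x)\,dt\wedge dx$, the action is therefore a multiple of $\int(\ell+E/\ell)\,dx$, where
$$
E=\theta+\sigma,\qquad\theta=\frac{P^2}{a+1}-ah^2\phi^2,\qquad\sigma=Bh^2\chi^2-\frac{Q^2}b .
$$
The Euler-Lagrange tensors of a symmetric configuration share its symmetry. They vanish if and only if they annihilate all symmetric variations, so it suffices to vary $\phi,\chi,\ell$ and $\log r$. At $\ell=1$ the first two variations give
\begin{equation}\label{lin}
\begin{aligned}
\phi'&=P-ah\phi,&P'&=ahP-\alpha^2h^2\phi,\\
\chi'&=Q-nh\chi,&Q'&=nhQ-\beta^2h^2\chi .
\end{aligned}
\end{equation}
With $X=\phi P/(a+1)$, $Y=\chi Q/b$ and $\Pi=Dh$, the other two give\footnote{$J$ is the charge behind the Smarr formula of \cite{BBM}. The variables $U,V$ are those of \cite{BS}, and the factor $s_2$ in \eqref{ansatz} amounts to Foster's field redefinition \cite{Fo}.}
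$$
E=1,\qquad J:=aX-nY-\Pi=\mathrm{const}.
$$
By \eqref{lin}, $X'=\theta$ and $Y'=-\sigma$. We can thus fix the origin of $x$ so that
\begin{equation}\label{int}
X-Y=x,\qquad\Pi=ax-J-\delta Y,\qquad\Pi'=a\theta+n\sigma=a+\delta\sigma .
\end{equation}
As $\Pi'=hD'+D(k-h^2)$, the equation $J'=0$ says that
\begin{equation}\label{keq}
Dk=N:=\frac a{a+1}F^2-G,\qquad G:=\frac nb\Big(Q-\frac{\beta^2}nh\chi\Big)^2+\frac{2B}nh^2\chi^2 .
\end{equation}
Ordered by powers of $h$, with $\Lambda=aP^2/(a+1)-nQ^2/b$,
\begin{equation}\label{ND}
\begin{aligned}
N&=\Lambda-2h(a\phi P-B\chi Q)+h^2\big((n+1)D-a\delta\phi^2\big),\\
D'&=2(a\phi P-B\chi Q)+2h(a\delta\phi^2-nD).
\end{aligned}
\end{equation}
System \eqref{lin} is equivalent to the first two, and also to the last two, of the equations
\begin{equation}\label{second}
(r^2U')'=-(a+1)k\,r^2U,\quad K'=-bkV,\quad\phi''=-ak\phi,\quad\chi''=(2h^2-nk)\chi .
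\end{equation}
It implies
\begin{equation}\label{sig}
\theta'=2ah\Big(\frac{F^2}{a+1}-k\phi^2\Big),\qquad\sigma'=2h(Bk\chi^2-G).
\end{equation}
Where $D\ne0$, \eqref{lin} and $h'=N/D-h^2$ form an analytic system for $Z$, with first integrals $E$ and $J$. Its solutions satisfy $(DN)'=4\Pi\sigma$; see the appendix. For every constant $\lambda$, the function $\Phi_\lambda=DN-\lambda\Pi^2=D^2(k-\lambda h^2)$ therefore obeys
\begin{equation}\label{mono}
\Phi_\lambda'=2\Pi\big((2-\lambda n)\sigma-\lambda a\theta\big)=2\Pi\big((2-\lambda\delta)\sigma-\lambda a\big).
\end{equation}
We write $\Phi=\Phi_0$ and, if $\delta>0$, $\Psi=\Phi_{2/\delta}$. With $w=\chi/\phi$ and $W=\phi'\chi-\phi\chi'$,
\begin{equation}\label{wr}
\Psi'=-\frac{4a}\delta\,\Pi,\qquad w'=-\frac W{\phi^2},\qquad W'=(\delta k-2h^2)\phi\chi=\frac{\delta\Psi}{D^2}\,\phi\chi .
\end{equation}
At zeros of $D$ one has $|D'|=2\sqrt{aB}\,|W|$.

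Where they are defined, we also use the ratios $p=F/(h\phi)$, $z=K/(hV)$ and $\kappa=k/h^2$. In terms of these,
\begin{gather*}
\chi'=(z-1)h\chi,\qquad Q=(z+b)h\chi,\qquad W=(2+p-z)h\phi\chi,\\
\theta=\Big(1+2p+\frac{p^2}{a+1}\Big)h^2\phi^2,\qquad\sigma=\Big(3-2z-\frac{z^2}b\Big)h^2\chi^2,\qquad G=\gamma(z)h^2\chi^2,
\end{gather*}
with $\gamma(z)=(2-z)^2+2+z^2/b$. Equations \eqref{second} become
\begin{equation}\label{ric}
p'=-h\rho_\kappa(p),\qquad z'=h\big(z(3-z)-\kappa(z+b)\big),
\end{equation}
where $\rho_\lambda(p)=p^2+p+\lambda(p+a+1)=(p+1)(p+\lambda)+\lambda a$. We note that
\begin{equation}\label{rho}
\rho_\lambda(p)>0\qquad\text{for }p\le-1,\quad 0<\lambda<\kappa_* .
\end{equation}
This is clear for $\lambda\le1$. For $1<\lambda<\kappa_*$, the discriminant $(\lambda-\kappa_*)(\lambda-1/\kappa_*)$ is negative.

Two observations will be used throughout. First, $D\ge0$ implies $\phi\ne0$ and, since $E=1$, also $P\ne0$. An asymptotically flat solution thus has $\phi>0$ and $P>0$ as long as $D\ge0$. The second observation follows from the convexity of $r$ and the linearity of \eqref{lin}.

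\medskip\noindent
(L) \emph{If $k\ge0$ and $h$ is bounded on a bounded interval, then $Z$ and $\log r$ have finite limits at its ends. If moreover $h\ne0$ and $\kappa$ is bounded, the limits of $h$ are not zero.}
\medskip

Infinity and the horizon both lead to problems of the form
\begin{equation}\label{fuchs}
\frac{d\xi}{dy}=f_1(y,\xi,\zeta),\qquad y\frac{d\zeta}{dy}+\nu\zeta=yf_2(y,\xi,\zeta),\qquad(\xi,\zeta)(0)=(\xi_0,0),
\end{equation}
with $\nu>0$ and $f_1,f_2$ analytic. Such a problem has a local solution that is analytic in $(y,\xi_0)$, and no other continuous solution for small $y\ge0$ (cf.\ \cite{BFM}). Indeed, the equivalent equations $\xi=\xi_0+\int_0^yf_1$, $\zeta=y\int_0^1\tau^\nu f_2|_{\tau y}\,d\tau$ define a contraction, both for holomorphic functions on a small disc and for continuous functions on a small interval.

\begin{lemma}\label{Linf}
(i) For an asymptotically flat solution, $M$ exists and equals $(a+1)J/a$, and $p\to0$, $\kappa\to0$, $\Phi\to(a+1)J^2$ as $x\to\infty$. Unless $V\equiv0$, one has $V\ne0$ for large $x$ and $z\to0$.\\
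(ii) For all $(M,q)\in\R^2$ there is, for large $x$, an asymptotically flat solution of mass $M$ with $r^2V\to q$, such that $U$, $r^2U'$, $r'$, $r^2V$, $r^4K$ and $r^4k$ are analytic in $(1/r,M,q)$.
\end{lemma}

\begin{proof}
(i) By \eqref{flat}, $p\to0$, $N\to0$ and $Dh^2\to a$, so $\kappa\to0$. With $\log r$ as time, the equation for $z$ in \eqref{ric} is an asymptotically autonomous equation on the projective line. Hence $z\to0$ or $z\to3$. The second case is excluded by $V'=(z-2)hV$ and $V\to0$. Thus $V=O(r^{-3/2})$, which gives $J=\frac a{a+1}r^2UU'+o(1)$ and the limit of $\Phi=DN$.

(ii) Put $y=1/r$, $\xi=(U,r^2U',r',r^2V)$ and $\zeta=r^4K$. By \eqref{keq}, $\hat k=r^4k$ is an analytic function of $(y,\xi,\zeta)$. Equations \eqref{second} and $r''=kr$ read
$$
\frac{d\xi}{dy}=\frac1{r'}\big(-r^2U',\ (a+1)\hat kU,\ -y\hat k,\ -\zeta\big),\qquad y\frac{d\zeta}{dy}+4\zeta=y\,\frac{b\hat k\,r^2V}{r'} .
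$$
Solve this with $\xi_0=(1,M,1,q)$. The first integral $E$ equals its limit $1$.
\end{proof}

We call this solution, continued to the left, \emph{the solution $(M,q)$}. It has $r^4k\to M^2/(a+1)$. Dilating $x$ and $r$ by a common factor multiplies $M$ by that factor and $q$ by its square. For $q=0$ we obtain the static aether of \cite{EJ0}, with $V\equiv0$. Here $\Phi$ is constant, and \eqref{int} and $E=1$ give
\begin{equation}\label{static}
ah\phi^2=ax-J,\qquad a\phi^2=\alpha^2x^2-(ax-J)^2,\qquad\kappa=\frac{(a+1)J^2}{(ax-J)^2}.
\end{equation}
If $M>0$, this solution has a throat at $x=J/a$. To the left of it, $\kappa$ falls from $\infty$ to $\kappa_*$ while $\phi$ falls to $0$. If $M<0$, then $h>0$ throughout, and $\kappa$ rises from $0$ to $1/\kappa_*$ while $\phi$ falls to $0$.

\begin{lemma}\label{Lhor}
Suppose that a solution has $D>0$ to the right of $x_0$, and that $Z$ has a limit as $x\downarrow x_0$ at which $D=0$ and $D'\ne0$. Then the solution extends analytically across $x_0$, and $Z$ is determined by its limit.
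\end{lemma}

\begin{proof}
Since $D^2k=DN\to0$ and $(D^2k)'=4Dh\sigma$, the difference $\zeta=k-k_0(Z)$, with $k_0=2h\sigma/D'$, tends to $0$. In the variable $y=D$ we have $y\,dk/dy+2k=2k_0(Z)$. Together with \eqref{lin} and $h'=k-h^2$, this is a problem \eqref{fuchs} for $\xi=(x,Z)$ and $\zeta$, with $\nu=2$. The relations $D=y$, $Dk=N$ and $E=1$ persist for $y<0$ by analyticity.
\end{proof}

A black hole has $V(x_0)\ne0$. From now on, we normalize solutions with $V\not\equiv0$ so that $V>0$ for large $x$. By Lemma \ref{Linf}, $Q$, $W$, $\sigma$ and $-\chi'$ are then positive for large $x$.

\begin{lemma}\label{Lsign}
(i) A black hole has $M\ne0$. On the largest interval $(x_1,\infty)$ on which $\Pi>0$, it has $k>0$ and $MF>0$. If $M<0$, then $h>0$ on $[x_0,\infty)$ and $F(x_0)\le0$.\\
(ii) For fixed $M\ne0$, let $\mathcal K$ be the set of $q\ge0$ for which the solution $(M,q)$ has a point $\bar x$ with $k(\bar x)\le0$ and $D,h>0$ on $[\bar x,\infty)$. Then $\mathcal K$ is open and contains all large $q$.
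\end{lemma}

\begin{proof}
Let $V\not\equiv0$, and suppose that $D,h>0$ and $\Phi\le0\le\sigma$ at some point. Then $G>0$, so $\sigma'<0$ by \eqref{sig}. Immediately to the left of this point, therefore,
\begin{equation}\label{noreturn}
h>0,\qquad\sigma>0,\qquad\Phi<0 .
\end{equation}
While \eqref{noreturn} holds and $D>0$, the functions $r'$, $\sigma$ and $-\Phi$ all grow as $x$ decreases. So \eqref{noreturn} persists, and the solution cannot reach a regular horizon, where $\Phi=0$.

If $M=0$, such points exist, because $\Phi\to0$ and $\Phi'=4\Pi\sigma>0$ for large $x$. If $M\ne0$, then $\Phi>0$ for large $x$. The largest zero of $\Phi$ in an interval $(x_1,\infty)$ with $D,h>0$ would be such a point too, since $\Phi'\ge0$ there.

For a black hole this proves $M\ne0$ and $k>0$ on $(x_1,\infty)$. By \eqref{keq}, $F$ does not vanish there. If $M<0$, then $F(x_1)\le0$, and $P>0$ forces $h(x_1)>0$. Hence $x_1=x_0$.

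In (ii), $0\notin\mathcal K$, and \eqref{noreturn} shows that $\bar x$ can be chosen with $k(\bar x)<0$. So $\mathcal K$ is open. The solution $(0,1)$ has such a point $\bar x$. For large $q$, so has the solution $(M/\sqrt q,1)$, of which $(M,q)$ is a dilate.
\end{proof}

\section{Black holes without a throat}

Let $\bar z=\min(1,2b/n)$. The function $\gamma$ is strictly decreasing on $[0,\bar z]$.

\begin{lemma}\label{Lshape}
Let an asymptotically flat solution with $M>0$ have $D,h,k>0$ on $(x_1,\infty)$. Then $h<1/M$, $x_1$ is finite, and $Z$ has a limit at $x_1$. If $\Phi(x_1)=0$, then
$$
p>0,\qquad\chi>0,\qquad0<z<\bar z\qquad\text{on }(x_1,\infty),
$$
and $h,\phi,\chi,F,\sigma,D'$ are positive at $x_1$.
\end{lemma}

\begin{proof}
As $k>0$, we have $0<r'<1$ and, by \eqref{second}, $r^2U'>M$. So $0<U<1-M/r$, whence $r>M$ and $h<1/M$. Also, $U'$ stays above a positive constant as $x$ decreases. Thus $x_1$ is finite, and (L) applies.

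Let $\Phi(x_1)=0$. Then $\Phi$ is not constant, so $V\not\equiv0$. Since $p>0$, we have $\theta>0$ and $\Phi_{2/n}'=-4a\Pi\theta/n<0$. As $\Phi_{2/n}(x_1)\le0$, it follows that $\kappa<2/n$. Hence $h(x_1)>0$ by (L), and $\sigma'<0$ by \eqref{keq} and \eqref{sig}. By \eqref{second}, $\chi$ is convex where it is positive, so it is positive and decreasing throughout. Then $K$ decreases to $0$, so $z>0$. Finally,
$$
z'>h\big(z(3-z)-\tfrac2n(z+b)\big)=-h(z-1)(z-2b/n).
$$
So $z$ can cross $\bar z$ only upwards, and $z\to0$ implies $z<\bar z$. At $x_1$ we have $\chi>0$, hence $\phi>0$, and $\phi'>0\ge\chi'$ gives $D'>0$.
\end{proof}

\noindent\emph{Proof of Assertion (i) of Theorem 1.}

\emph{Existence.} Fix $M>0$. For the solution $(M,q)$, $q\ge0$, let $(x_1,\infty)$ be the largest interval on which $D,h,k>0$. There are three cases.

If $\Phi(x_1)>0$, then $D,k>0$ at $x_1$. So $h(x_1)=0<h'(x_1)$, and $x_1$ is a throat. These $q$ form a relatively open set $\mathcal T\subset[0,\infty)$, which contains $0$ and is disjoint from $\mathcal K$.

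If $\Phi(x_1)=0<D(x_1)$, then $q\in\mathcal K$ by Lemma \ref{Lshape}.

If $D(x_1)=0$, then Lemmas \ref{Lshape} and \ref{Lhor} show that the solution is a black hole without a throat.

By Lemma \ref{Lsign}, the number
\begin{equation}\label{qstar}
q_*=\sup\{q:[0,q]\subset\mathcal T\}
\end{equation}
is finite and lies in neither $\mathcal T$ nor $\mathcal K$. It therefore belongs to the third case.

\emph{Universal horizon.} Continue this black hole to the largest interval $(x_u,x_0)$ on which $D<0$ and $h,\phi,F,\sigma>0$. There $\Pi<0<\theta$, so $\Phi'<0<\Phi_{2/n}'$. Both functions vanish at $x_0$, whence $0<\kappa<2/n$. Consequently $\sigma$ and $r^2U'$ grow as $x$ decreases. As in Lemma \ref{Lshape}, $h<1/M$ and $x_u$ is finite. By (L), $Z$ has a limit at $x_u$, with $h>0$. Since $\Phi(x_u)>0$, also $D(x_u)<0$. The solution is thus regular at $x_u$, and maximality leaves only $\phi(x_u)=0$. This zero is simple because $F(x_u)>0$.

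\emph{Uniqueness.} By Lemma \ref{Lsign}, Lemma \ref{Lshape} applies with $x_1=x_0$ to every black hole of positive mass without a throat. So $W>0$, and $\tau=\log w$ increases from $-\infty$ to $\tau_0=\frac12\log(a/B)$ as $x$ falls from $\infty$ to $x_0$. By \eqref{keq} and \eqref{ric},
$$
\frac{dp}{d\tau}=\frac{\rho_\kappa(p)}{2+p-z},\qquad
\frac{dz}{d\tau}=H:=\frac{\kappa(z+b)-z(3-z)}{2+p-z},\qquad
\kappa=\frac{\frac a{a+1}p^2-e^{2\tau}\gamma(z)}{a-Be^{2\tau}} .
$$
For $p>0$ and $0<z<\bar z$ we have $\kappa_z>0$ and $p\kappa_p>\max(\kappa,0)$, and hence $H_p>0$.

Let $(p_1,z_1)$ and $(p_2,z_2)$ come from two such black holes of the same mass. If they agree at one $\tau<\tau_0$, they agree for all $\tau$. Quadratures and \eqref{flat} then determine $r,U,V,r'$ up to a dilation, so the black holes coincide. Assume that they agree nowhere.

At a point with $p_1=p_2$ and $z_1>z_2$, we have $\kappa_1>\kappa_2>0$, so $p_1-p_2$ has positive derivative. At a point with $z_1=z_2$ and $p_1>p_2$, the same is true of $z_1-z_2$. If the inequalities $p_1\ge p_2$, $z_1\ge z_2$ hold at some $\tau$, they therefore hold up to $\tau_0$. There $N=0$, i.e.\ $Bp^2=(a+1)\gamma(z)$, and the monotonicity of $\gamma$ forces $p_1=p_2$, $z_1=z_2$. These values and $E=1$ determine $Z(x_0)$ up to a dilation. By Lemma \ref{Lhor} the two curves coincide, a contradiction.

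After relabelling, we thus have $p_1>p_2$ and $z_1<z_2$ for all $\tau<\tau_0$. Now $H_z\to-3/2$ as $(e^\tau,p,z)\to0$. For $\tau$ near $-\infty$ this gives
$$
\frac d{d\tau}(z_2-z_1)<H(\tau,p_1,z_2)-H(\tau,p_1,z_1)<0 .
$$
But a positive decreasing function cannot tend to $0$ as $\tau\to-\infty$. \hfill$\Box$

\medskip\noindent\emph{Proof of Assertion (ii) of Theorem 1.}
The condition $c_{14}\le3/2$ means $a\ge1/3$ and implies $\delta_-\le2/3\le\alpha$. Since also $\alpha+\delta>n>0$, \eqref{thr} yields
$$
|\delta|\le\alpha-\beta .
$$
Consider any black hole, and put
\begin{equation}\label{mu}
\mu_1=\frac P{\alpha\phi},\qquad\mu_2=\frac Q{\beta\chi}.
\end{equation}
As $x\to\infty$, $\mu_1/h\to(a+1)/\alpha>1$ and $\mu_2/h\to b/\beta\in(0,1)$. As long as $\chi>0$, \eqref{lin} gives $(r^{-n}Q)'\le0$ and
$$
(\mu_1-\mu_2)'=\big(2ah-\alpha(\mu_1+\mu_2)\big)(\mu_1-\mu_2)-\big[2\delta h\mu_2+(\alpha-\beta)(h^2+\mu_2^2)\big].
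$$
The square bracket is non-negative for either sign of $h$. So $0<\mu_2<\mu_1$ propagates to the left. At a largest zero of $\chi$, $\mu_2$ would become infinite while $\mu_1$ stays bounded. Therefore
$$
\mu_2>0,\qquad m:=\alpha\mu_1-\beta\mu_2>0\qquad\text{on }[x_0,\infty).
$$
At any zero of $\Pi$ we have $J=aX-nY$, and thus
\begin{equation}\label{Lam}
\Lambda=\alpha\mu_1aX-\beta\mu_2nY=\beta\mu_2J+amX .
\end{equation}
At $x_0$, \eqref{ND} gives $0=N=\Lambda-amh\phi^2-\frac12hD'$. With \eqref{Lam} this becomes
\begin{equation}\label{horid}
\beta\mu_2J+\frac a{a+1}\,m\phi F=\frac12hD',\qquad\text{where }D'(x_0)\ge0 .
\end{equation}
By Lemma \ref{Lsign}, this excludes $M<0$. So $J>0$. If $h(x_0)\le0$, then $F(x_0)\ge P(x_0)>0$, which again contradicts \eqref{horid}. So $h(x_0)>0$. At a throat, \eqref{ND} and \eqref{Lam} give $Dh'=\Lambda>0$, which is impossible at a smallest zero of $h$. The black hole thus has positive mass and no throat. \hfill$\Box$

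\section{Black holes behind a throat}

In this section $\delta>\delta_-$. By \eqref{thr}, $\beta+\delta>\alpha$, and this yields a priori bounds.

\begin{lemma}\label{Lbound}
At points with $D,\phi,P>0$ and $k\ge0$, the quantities $\phi P$, $\phi Q$ and $\phi^2h$ are bounded in terms of a bound for $|x|+|J|$.
\end{lemma}

\begin{proof}
We have $Q^2/b+Dh^2<P^2/(a+1)$ and $B\chi^2+D=a\phi^2$. The Cauchy-Schwarz inequality gives $\beta|Y|+|\Pi|\le\alpha X$. By \eqref{int},
$$
(\beta+\delta-\alpha)|Y|\le\alpha|x|+|ax-J| .
$$
This bounds $Y$ and $X$, and hence $\phi P$, $\phi Q$ and $\phi^2Dh^2$. Now \eqref{ND} yields
$0\le\phi^2N\le C+C\phi^2|h|-a\delta(\phi^2h)^2$.
\end{proof}

Fix $M>0$, and let $0\le q<q_*$, with $q_*$ from \eqref{qstar}. The solution $(M,q)$ has a throat $x_1$, at which $\Psi=\Phi>0$. Let $(x_2,x_1)$ be the largest interval to which it extends with $D>0$ and $\Psi>0$. On this interval $k>0$, and so $h<0$ and $\Psi'>0$. On $(x_2,\infty)$, the function $\phi$ is positive and concave, and $\phi'\ge1$. Hence $x_1$ and $x_2$ are bounded uniformly in $q$, and Lemma \ref{Lbound} holds on $(x_2,x_1)$ with uniform constants.

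We call $q$ \emph{collapsing} if $\phi\to0$ as $x\downarrow x_2$. By \eqref{static}, and since $\kappa_*>2/\delta$, the value $q=0$ is collapsing. If $q$ is not collapsing, Lemma \ref{Lbound} and (L) show that $Z$ has a limit at $x_2$, and
\begin{equation}\label{end}
h<0,\qquad\Psi=0,\qquad\delta N=2Dh^2\qquad\text{at }x_2 .
\end{equation}
If $D(x_2)>0$, the two equations follow from maximality. If $D(x_2)=0$, then $N(x_2)=0$, because $D$ is Lipschitz continuous and $N/D=h'+h^2$ is integrable. Our aim is to show that this second case occurs infinitely often.

\begin{lemma}\label{Lshort}
For every $d>0$ there is an $\eps>0$ such that $q\in[0,q_*)$ is not collapsing if $\phi\ge d$, $h\le-d$ and $\Psi\le\eps$ at some point $\bar x\in(x_2,x_1)$.
\end{lemma}

\begin{proof}
Let $I$ be the subinterval of $(x_2,\bar x]$ on which $\phi\ge d/2$. With constants that depend only on $d$, Lemma \ref{Lbound} gives $\phi'+|h|\le C$ on $I$, and thus $\int_Ik\le C$. From $h'\ge-h^2$ we get $1/|h(x)|\le1/d+\bar x-x\le C$. By \eqref{wr}, therefore, $D\le C\Psi'$, and $\Psi/\Psi'^2\le C\Psi/D^2\le Ck$. H\"older's inequality gives
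$$
|I|\le\Big(\int_I\frac\Psi{\Psi'^2}\Big)^{1/3}\Big(\int_I\frac{\Psi'}{\sqrt\Psi}\Big)^{2/3}\le C\eps^{1/3}.
$$
For small $\eps$, $\phi$ varies by less than $d/4$ on $I$. So $I=(x_2,\bar x]$.
\end{proof}

\begin{lemma}\label{Lqc}
If $\delta\le3$, there is a largest collapsing value $q_c\in[0,q_*)$, and $q_c>0$.
\end{lemma}

\begin{proof}
By \eqref{end}, Lemma \ref{Lshort} and continuous dependence, the collapsing values form a closed subset of $[0,q_*)$. Suppose that collapsing values $q_j$ tend to $q_*$.

Let $x_0$ be the horizon of the black hole $(M,q_*)$, and let a subscript $0$ denote values there. Freeze $\phi,\chi,P,Q$ at these values and regard $N$ as a function of $h$. By \eqref{ND}, and since $N_0=0$ and $D'_0=2a\phi_0^2h_0(2+p_0-z_0)$,
$$
N(h)=a\phi_0^2\,(h_0-h)\,\Big(\big(2(2+p_0-z_0)-\delta\big)h_0+\delta h\Big).
$$
We have $z_0\le1$ and $B=a+2+\delta<5(a+1)$. So $p_0^2=(a+1)\gamma(z_0)/B>3/5$, and
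\begin{equation}\label{three}
2(2+p_0-z_0)>3\ge\delta .
\end{equation}
Hence $N(h)>0$ on $[-d,h_0)$ for some $d\in(0,\phi_0)$.

Let $(\bar x_j,\infty)$ be the largest subinterval of $(x_2(q_j),\infty)$ on which $h>-d$. By continuous dependence, $\limsup\bar x_j\le x_0$. We claim that $\bar x_j\to x_0$. Otherwise, along a subsequence, $-d<h<1/M$ and $D,k>0$ on a fixed neighbourhood of $x_0$. There the $r$ are convex, the $\phi,\chi,P,Q$ are uniformly Lipschitz continuous, and $\int N/D=\int k\le C$. Along a further subsequence, $\phi,\chi,P,Q$ converge uniformly and $h$ converges almost everywhere. The limit coincides with the black hole for $x>x_0$. For $x<x_0$ it satisfies \eqref{lin} and $0\le D\le C(x_0-x)$, and its $h$ has a left-hand limit $h_-\in[-d,h_0]$ at $x_0$. If $h_-<h_0$, then $N(h_-)>0$, and Fatou's lemma contradicts $\int N/D\le C$. If $h_-=h_0$, then $D'>0$ near $x_0$, which contradicts $D\ge0$. This proves the claim.

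It follows that $\phi(\bar x_j)\to\phi_0>d$ and $D(\bar x_j)\to0$. As $q_j$ is collapsing, $\bar x_j>x_2(q_j)$ for large $j$. Thus $h(\bar x_j)=-d$ and $\Psi(\bar x_j)\to0$, in contradiction to Lemma \ref{Lshort}. So $q_c$ exists.

On $(x_2,x_1)$ we have $D|h|\le a\phi^2|h|<\phi\phi'$. By \eqref{wr}, $\Psi-2a\phi^2/\delta$ grows as $x$ decreases. For $q=0$ this function is positive near $x_2$, by \eqref{static}. For small $q$ it is therefore positive somewhere, so that $\Psi$ does not tend to $0$ at $x_2$. By \eqref{end}, these $q$ are collapsing.
\end{proof}

\begin{lemma}\label{Lturn}
There is an $\eps>0$, independent of $q$, such that $|W|\ge\eps$ and $\phi^2|h|\ge\eps$ at all points of $[x_2,x_1)$ at which $0<\phi\le\eps$ and $\phi^2|\delta N-2Dh^2|\le\eps$.
\end{lemma}

\begin{proof}
Replace the state $Z$ by $(1,w,\phi P,\phi Q,\phi^2h)$. This leaves $J$ and $W=P\chi-Q\phi+\delta h\phi\chi$ unchanged, and it multiplies $E$, $N$ and $Dh^2$ by $\phi^2$. The new states are bounded by Lemma \ref{Lbound}. If the assertion were false, they would accumulate at a state with
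$$
\phi=1,\quad P\ge0\ge h,\quad J>0,\quad E=0,\quad\delta N=2Dh^2,\quad hW=0 .
$$
If $h=0$, then $E=N=0$ and $a\ne n$ give $P=Q=0$, which contradicts $J>0$. So $h<0$ and $W=0$. Then $p\le-(a+1)$ and $Q=(p+2+b)h\chi$. With $\lambda=2/\delta$, the equations $E=0$ and $N=\lambda Dh^2$ read $E_1=\chi^2E_2$ and $N_1=\chi^2N_2$, where
\begin{align*}
E_1&=1+2p+\frac{p^2}{a+1},&E_2&=1+2p+\frac{(p+2)^2}b,\\
N_1&=\frac{ap^2}{a+1}-\lambda a,&N_2&=\gamma(p+2)-\lambda B .
\end{align*}
Hence $E_1N_2-E_2N_1=0$. But, as the appendix shows,
\begin{equation}\label{square}
E_1N_2-E_2N_1=\frac\delta{b(a+1)}\,\rho_\lambda(p)^2 ,
\end{equation}
and this is positive by \eqref{rho}.
\end{proof}

\noindent\emph{Proof of Assertion (iii) of Theorem 1.}

\emph{Oscillation.} We show first that $\chi$ has infinitely many zeros for $q=q_c$. Otherwise $w$ has one sign near $x_2$, say $w>0$. Introduce $\tau$ by $d\tau=dx/\phi^2$. By Lemma \ref{Lbound}, $(\phi^2)'$ is bounded, so $\tau\to-\infty$ as $x\downarrow x_2$. By \eqref{wr},
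$$
w_\tau=-W,\qquad w_{\tau\tau}=-\phi^4(\delta k-2h^2)\,w<0 .
$$
So $w$ is bounded and concave on a half-line $(-\infty,\tau_1]$. It follows that $w\ge w(\tau_1)>0$ there, that $W\to0$ as $\tau\to-\infty$, and that $\phi^4(\delta k-2h^2)$ is integrable in $\tau$. Along some sequence $\tau\to-\infty$, therefore,
$$
0<\phi^2(\delta N-2Dh^2)\le a\phi^4(\delta k-2h^2)\to0 .
$$
This contradicts Lemma \ref{Lturn}.

The zeros of $\chi$ are simple, since $q_c>0$. By continuous dependence, as $q\downarrow q_c$, the number of zeros of $\chi$ in $(x_2,\infty)$ tends to infinity and $\phi(x_2)$ tends to $0$. These $q$ are not collapsing. So \eqref{end} and Lemma \ref{Lturn} give
\begin{equation}\label{nondeg}
|W|\ge\eps,\qquad\phi^2|h|\ge\eps\qquad\text{at }x_2,\text{ for all }q>q_c\text{ close to }q_c .
\end{equation}

\emph{Regular horizons.} Suppose that $D(x_2)>0$ for all $q$ in some interval $(q_c,\bar q)$. Then the solution is regular at $x_2$, and $x_2$ is a simple zero of $\Psi$. So $x_2$ depends continuously on $q$. Let $\psi(x,q)$ be the continuous polar angle of $(W,w)\ne(0,0)$ that lies in $(0,\pi)$ for large $x$. At zeros of $w$, $\psi'=-1/\phi^2<0$. The continuous function $\psi(x_2(q),q)$ therefore tends to infinity as $q\downarrow q_c$. By \eqref{nondeg} it avoids $\pi/2+\pi\mathbb Z$ for $q$ near $q_c$, which is impossible.

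There is thus a sequence $q_j\downarrow q_c$ with $D(x_2)=0$. By \eqref{nondeg}, $D'(x_2)\ge2\sqrt{aB}\,\eps$. By Lemma \ref{Lhor}, the solutions $(M,q_j)$ are black holes with horizon $x_0=x_2$. Each has exactly one throat because $k>0$ on $(x_0,\infty)$.

\emph{Universal horizons.} By \eqref{int} and \eqref{nondeg}, $a+\delta\sigma(x_0)=(hD')(x_0)\to-\infty$ as $j\to\infty$. Fix $\lambda\in(2/\delta,\kappa_*)$ and put $\sigma_1=-\lambda a/(\lambda\delta-2)<0$. After discarding finitely many $j$, we have $\sigma(x_0)<\sigma_1$. Continue the solution to the largest interval $(x_u,x_0)$ on which
$$
D<0,\qquad h<0,\qquad\phi>0,\qquad\sigma<\sigma_1 .
$$
There $\Pi>0$, so $\Phi'<0<\Phi_\lambda'$ by \eqref{mono}. Hence $0<\kappa<\lambda$. Since $\theta=1-\sigma>1$, $P$ stays positive and $P>\alpha|h|\phi$. This means $p<-(a+1+\alpha)$, so that $p^2/(a+1)>\kappa_*>\kappa$. By \eqref{sig}, $\sigma'=-\theta'>0$, and $\sigma$ stays below $\sigma(x_0)$.

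By \eqref{ric} and \eqref{rho}, there is a $c>0$ with
$$
\frac{dp}{d\log r}=-\rho_\kappa(p)\le-\rho_\lambda(p)\le-cp^2 .
$$
So $r$, which grows as $x$ decreases, stays bounded. The same holds for $r'$, because $d\log|r'|/d\log r=\kappa$. As $\phi'\ge1$, $x_u$ is finite, and (L) applies. At $x_u$ we have $h<0$, $\sigma<\sigma_1$ and $\Phi>0$, hence $D<0$. By maximality $\phi(x_u)=0$, and $\theta>0$ shows that this zero is simple. \hfill$\Box$

\section{Negative mass}

\emph{Proof of Assertion (iv) of Theorem 1.} Lemma \ref{Lsign} excludes $M=0$.

\emph{Non-existence.} If $\delta\le0$, then $a\ge n>1$ and Assertion (ii) applies. Let $0<\delta\le\delta_+$, so that $\beta-\alpha\le\delta$ by \eqref{thr}, and suppose that a black hole has $M<0$. By Lemma \ref{Lsign}, $h>0$ on $[x_0,\infty)$. By \eqref{wr}, $\Psi<0$ on $(x_0,\infty)$. So $W$ and $w$, which are positive for large $x$, grow as $x$ decreases. Hence $\chi>0$, and $Q>0$ because $(r^{-n}Q)'\le0$.

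At $x_0$, in the notation \eqref{mu}, $E=1$ reads $a\phi^2(\mu_1^2-\mu_2^2)=1$, and $F\le0$ reads $a\mu_1\le\alpha h$. Thus $0<\mu_2<\mu_1\le\alpha h/a$. The function $a\mu^2-2\alpha h\mu$ is strictly decreasing for $\mu\le\alpha h/a$. So \eqref{ND} gives the contradiction
\begin{align*}
0=\frac N{a\phi^2}&=a\mu_1^2-2\alpha h\mu_1-n\mu_2^2+2\beta h\mu_2-\delta h^2\\
&<2(\beta-\alpha)h\mu_2-\delta(\mu_2^2+h^2)\le0 .
\end{align*}

\emph{Existence.} Let $\delta>\delta_+$ and $M<0$. Let $\mathcal V$ be the set of $q\ge0$ for which the solution $(M,q)$ has a point $\bar x$ with $\Psi(\bar x)>0$ and $D,h,k>0$ on $[\bar x,\infty)$. This set is relatively open. It contains $0$, by \eqref{static} and $1/\kappa_*>2/\delta$. It is disjoint from $\mathcal K$, because $\Psi$ grows towards the left while $\Pi>0$. By connectedness, some $q>0$ lies in neither set.

For this $q$, let $(x_0,\infty)$ be the largest interval on which $D,h>0$ and $0<\kappa<2/\delta$. There $\phi'\ge1$, so $x_0$ is finite. Moreover $0<r'<1$, and $F<0$ by \eqref{keq}, so $U>1$. As before, $W$ and $w$ are positive and grow as $x$ decreases. Since $w$ is bounded, \eqref{wr} shows that $1/\phi^2$ is integrable near $x_0$. By Lemma \ref{Lbound}, so is $h$. Thus $r$ stays away from $0$, and $h<1/r$ is bounded. By (L), $Z$ has a limit at $x_0$, with $h,\phi,W>0$.

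If $D(x_0)>0$, then either $\kappa(x_0)=0$ and $q\in\mathcal K$, or $\kappa(x_0)=2/\delta$ and $q\in\mathcal V$. Hence $D(x_0)=0$. As $W(x_0)\ne0$, Lemma \ref{Lhor} applies. \hfill$\Box$

\medskip\noindent{\bf Remark 1.} The condition $\delta>\delta_+$ implies $s_0<s_2/3$. The solutions of negative mass trap spin-0 waves, which is what \cite{EJ} asks about. We do not claim that they trap the faster modes.

\medskip\noindent{\bf Remark 2.} The bound $\delta\le3$ enters only through \eqref{three} and is not optimal. Theorem 1 does not decide whether black holes with a throat exist for $\delta>3$, or for $\delta\le\delta_-$ when $c_{14}>3/2$. Nor does it address dynamical stability.

\appendix
\section{Two identities}

Put $\eta=h\chi$. From \eqref{lin} and $h'=k-h^2$ we get
\begin{align*}
F'&=-hF-(a+1)k\phi,&\phi'-h\phi&=F,\\
\eta'&=k\chi+h\big(Q-(n+1)\eta\big),&\chi'-h\chi&=Q-(n+1)\eta ,
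\end{align*}
and $Q'=h(nQ-\beta^2\eta)$. These relations give \eqref{second} and \eqref{sig}. Differentiating
$G=\frac nbQ^2-2BQ\eta+B(n+1)\eta^2$, we find
$$
G'=2h\Big[\frac1b(nQ-\beta^2\eta)^2-B\big(Q-(n+1)\eta\big)^2\Big]-2Bk\chi(\chi'-h\chi).
$$
The square bracket equals $-G-2\sigma$. Therefore
$$
N'=4h\sigma-kD'-2h(N-Dk).
$$
With $N=Dk$ this yields $(DN)'=4Dh\sigma$.

For \eqref{square}, with $\lambda=2/\delta$, we expand
\begin{align*}
b(a+1)(E_1N_2-E_2N_1)={}&\big(p^2+2(a+1)p+a+1\big)\big(np^2+4p+2n+2-\lambda\beta^2\big)\\
&-\big(p^2+(2n+2)p+n+3\big)\big(ap^2-\lambda\alpha^2\big).
\end{align*}
Since $n=a+\delta$ and $\beta^2=n(n+1)-2$, the coefficients of $p^4,\dots,p^0$ are
$$
\delta,\qquad2\delta+4,\qquad\delta+2\lambda+4a+8,\qquad4(a+1)(\lambda+1),\qquad2\lambda(a+1)^2 .
$$
These are the coefficients of $\delta\rho_\lambda(p)^2$.

\end{document}
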